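\documentclass[reqno,12pt]{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Gauss mass transport by successive cutting of caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures equivalent to Lebesgue measure
on a compact convex set $A\subset\mathbb{R}^d$ and on a ball centered at the
origin, respectively. By a theorem of Bogachev and Kolesnikov, $\mu$ is taken
to $\nu$ by a mapping $T=\varphi\cdot{\rm n}$, where $\varphi$ has convex
sub-level sets and ${\rm n}$ is their outer normal; for smooth $\varphi$ the
level sets follow a Gauss curvature flow. We give a short proof which uses no
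optimal transportation: one cuts caps off $A$ and passes to a weak limit.
The original statement also asserts that $\varphi$ is continuous. We show by
an explicit example that this is false in general. The potential is unique,
lower semicontinuous, and continuous outside countably many convex
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary construction of the Gauss
mass transport. This transformation of measures was discovered by Bogachev and
Kolesnikov \cite{BK}. Its restriction to each level set of a potential
$\varphi$ is the Gauss map of that set multiplied by the value of~$\varphi$.
The main result of \cite{BK}, Theorem~2.1 there, concerns probability measures
$\mu$ and $\nu$ equivalent to Lebesgue measure on a compact convex set $A$ and
on the ball $B_r=\{y\colon\, |y|\le r\}$. It asserts that
\begin{itemize}
\item[(a)] $\nu=\mu\circ T^{-1}$ for a Borel mapping $T=\varphi\cdot{\rm n}$,
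where $\varphi\colon A\to[0,r]$ has convex sub-level sets and ${\rm n}$ is
their outer unit normal;
\item[(b)] if $\varphi$ is smooth, then its level sets move by a Gauss
curvature flow;
\item[(c)] $\varphi$ can be taken continuous.
\end{itemize}

We prove (a) and (b) under the original hypotheses. We do not prove (c),
because \emph{assertion {\rm(c)} is false}: in Example~\ref{ex1} the set $A$
is a ball, $\mu$ is uniform, and no continuous potential exists. In its place
we show that $\varphi$ is lower semicontinuous and almost everywhere
continuous, and that it is unique at every point. Thus, whenever the
conclusion of \cite[Theorem~2.1]{BK} holds for a pair $\mu,\nu$, our
construction yields that conclusion in full. In the plane (c) is true if the
density of $\mu$ is bounded above and the density of $\nu$ is bounded away from
zero. For $d\ge3$ even two-sided bounds are not enough.

The proof in \cite{BK} starts from the optimal mappings of Brenier and McCann
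between $\mu$ and the images of $\nu$ under $y\mapsto y|y|^t$, and lets
$t\to\infty$. It requires a $W^{1,1}$-estimate for the rescaled potentials,
followed by separate convergence arguments for the potentials, for powers of
their gradients, for their sub-level sets, and for the normals. The same
construction and the same statement are recalled in the regularity study
\cite{Kol}. We know of no other proof.

Our argument rests on the observation that, for a discrete measure $\nu$, the
problem is solved by hand. List the atoms in the order of decreasing norm, and
let each atom $y$ cut from what is left of $A$ a cap of the required mass with
outer normal~$y$. The resulting coupling has the property
$$
|y'|<|y|\quad\Longrightarrow\quad \langle x'-x,y\rangle\le0
$$
for any two coupled pairs $(x,y)$ and $(x',y')$. This property survives weak
limits, and both $\varphi$ and $T$ can be read off the support of the limit.
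No estimates are needed, and only measures have to converge.

Several ingredients have precedents. Passing from discrete measures to general
ones by a closed condition on the support is McCann's scheme \cite{McC}, where
the condition is cyclical monotonicity. The cutting rule is the one known in
matching theory as serial dictatorship. The Gauss curvature flow was introduced
by Firey \cite{Fi} as a model of a stone worn down by impacts, and a discrete
approximation of it by polygons is studied in \cite{IM}. A quasi-convex version
of Rockafellar's theorem is the subject of \cite{DP}; we need no such result,
since the order of the levels is prescribed by~$|y|$. Finally,
Lemmas~\ref{normal} and~\ref{inj} and Theorem~\ref{unique} are shortened forms
of arguments in \cite{BK}, and the Jacobian in the proof of (b) is computed as
it is there.

Section~2 contains the entire proof of (a) and (b). Section~3 deals with
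uniqueness and Section~4 with continuity.

\section{Main result}

Let $d\ge2$. The words ``null'' and ``almost everywhere'' refer to Lebesgue
measure. A convex body is a compact convex set with nonempty interior; it is
the closure of its interior, and its boundary is null. For
$\varphi\colon A\to[0,r]$ and $s\ge0$ we write $A_s=\{x\in A\colon\,
\varphi(x)\le s\}$. As in \cite{BK}, the outer unit normals to the level set of
$\varphi$ at $x$ are the elements of
$$
N_x=\{\eta\in S^{d-1}\colon\, \langle z-x,\eta\rangle\le0
\ \hbox{ for all } z\in A_{\varphi(x)}\}.
$$
The Gauss curvature of a smooth level set at $x$ is denoted by $K(x)$.

\begin{theorem}\label{main}
Let $A\subset\mathbb{R}^d$ be compact and convex. Let $\mu=\varrho_0\,dx$ and
$\nu=\varrho_1\,dx$ be probability measures equivalent to Lebesgue measure on
$A$ and on $B_r$, respectively. There are a Borel mapping
$T\colon A\to B_r$ with $\nu=\mu\circ T^{-1}$ and a function
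$\varphi\colon A\to[0,r]$ with compact convex sub-level sets which have the
following properties.

{\rm(i)} For almost every $x\in A$ the set $N_x$ consists of one vector
${\rm n}(x)$, and $T(x)=\varphi(x)\,{\rm n}(x)$. The mapping $T$ is injective
on a set of full measure.

{\rm(ii)} The function $\varphi$ is lower semicontinuous on $A$ and continuous
at every point outside the null set
$Z=\bigcup_{s\in\mathbb{Q},\,s>0}\partial A_s$.

{\rm(iii)} If $\varphi$ is smooth on an open set $U\subset A$, then
$\nabla\varphi\ne0$ almost everywhere in~$U$, and a point
$x(s)\in\partial A_{r-s}$ following the level sets in the normal direction has
velocity
\begin{equation}\label{flow}
\dot x(s)=-(r-s)^{d-1}\,
\frac{\varrho_1\bigl((r-s){\rm n}\bigr)}{\varrho_0(x)}\,K(x)\cdot{\rm n}(x).
\end{equation}
This equality of vector fields holds almost everywhere in $U$. If the densities
are continuous and positive, it holds wherever $\nabla\varphi\ne0$ in $U$.
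\end{theorem}

In \cite{BK} the coefficient in (\ref{flow}) is printed with $s$ in place of
$r-s$. This is only a slip of parametrization: the computation there also gives
the value of $\varphi$ at $x(s)$, which is $r-s$.

We begin by constructing a coupling.

\begin{lemma}\label{cut}
There is a probability measure $\pi$ on $A\times B_r$ with marginals $\mu$ and
$\nu$ whose support $\Gamma$ satisfies
\begin{equation}\label{order}
(x,y),\,(x',y')\in\Gamma,\quad |y'|<|y|
\quad\Longrightarrow\quad \langle x'-x,y\rangle\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $O$ be the set of all $\bigl((x,y),(x',y')\bigr)\in(A\times B_r)^2$ with
$|y'|<|y|$ and $\langle x'-x,y\rangle>0$. This set is relatively open and
$\pi\otimes\pi$ has support $\Gamma\times\Gamma$. So it is enough to find a
coupling $\pi$ with $(\pi\otimes\pi)(O)=0$.

First replace $\nu$ by a probability measure $\sum_{i=1}^k m_i\delta_{y_i}$,
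where $r\ge|y_1|\ge\dots\ge|y_k|>0$. Define successively
$$
C_i=\{x\in A\setminus(C_1\cup\dots\cup C_{i-1})\colon\,
\langle x,y_i\rangle\ge c_i\},
$$
choosing $c_i$ so that $\mu(C_i)=m_i$. This is possible because $\mu$ vanishes
on hyperplanes. If $x\in C_i$, $x'\in C_j$ and $|y_j|<|y_i|$, then $j>i$, so
$\langle x',y_i\rangle<c_i\le\langle x,y_i\rangle$. Hence the coupling
$\sum_i(\mu|_{C_i})\otimes\delta_{y_i}$ has the required property.

Now take such discrete measures converging weakly to $\nu$, and let $\pi_n$ be
the corresponding couplings. Since $A\times B_r$ is compact, we may assume that
$\pi_n\to\pi$ weakly. Then $\pi$ has marginals $\mu$ and $\nu$, and
$\pi_n\otimes\pi_n\to\pi\otimes\pi$ weakly. Since $O$ is open,
$(\pi\otimes\pi)(O)\le\liminf_n(\pi_n\otimes\pi_n)(O)=0$.
\end{proof}

The projection of $\Gamma$ to $A$ is compact and has full $\mu$-measure, so it
is all of~$A$. We define the potential by
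$$
\varphi(x)=\min\{|y|\colon\,(x,y)\in\Gamma\}.
$$
Then $A_s$ is the projection of $\Gamma\cap\{|y|\le s\}$. In particular, $A_s$
is compact, $\varphi$ is lower semicontinuous, and
$\mu(A_s)\ge\nu(|y|\le s)>0$ for $s>0$. By (\ref{order}),
\begin{equation}\label{strict}
(x,y)\in\Gamma,\quad \varphi(z)<|y|
\quad\Longrightarrow\quad \langle z-x,y\rangle\le0 .
\end{equation}

\begin{lemma}\label{pot}
{\rm(i)} All the sets $A_s$ are convex.

{\rm(ii)} If $x\in A\setminus Z$, then $\varphi$ is continuous at $x$, and
$|y|=\varphi(x)$ whenever $(x,y)\in\Gamma$.

{\rm(iii)} If $(x,y)\in\Gamma$, then $\langle z-x,y\rangle\le0$ for all
$z\in A_{|y|}$.
\end{lemma}

\begin{proof}
(i) Let $s>0$ and let $D\subset A$ be the convex hull of $A_s$, which is a
convex body. If $(x,y)\in\Gamma$ and $|y|>s$, then by (\ref{strict}) the set
$D$ lies in a half-space with $x$ on its boundary. Therefore
\begin{equation}\label{inner}
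(x,y)\in\Gamma,\quad x\in{\rm Int}\,D\quad\Longrightarrow\quad |y|\le s.
\end{equation}
Thus ${\rm Int}\,D\subset A_s$, and taking closures we get $D=A_s$. The set
$A_0=\bigcap_{s>0}A_s$ is convex as well.

(ii) The point $x$ lies in ${\rm Int}\,A_s$ for every rational $s>\varphi(x)$.
This gives upper semicontinuity at $x$ and, by (\ref{inner}), the inequality
$|y|\le\varphi(x)$.

(iii) By (i) the set $Z$ is null, so by (ii) we have $|y|=\varphi(x)$ for
$\pi$-almost all $(x,y)$. Hence $\mu(\varphi=s)=\nu(|y|=s)=0$ for every $s$.
For $s>0$ the set $\{\varphi<s\}$ is therefore dense in the convex body $A_s$,
and the claim follows from~(\ref{strict}). The case $y=0$ is trivial.
\end{proof}

The next two lemmas show that, up to null sets, $\Gamma$ is a graph over each
of the two factors.

\begin{lemma}\label{normal}
Outside a Borel null set $S$, the set $N_x$ has at most one element.
\end{lemma}

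\begin{proof}
Put $\varphi=+\infty$ outside $A$. For $e\in\mathbb{Q}^d\setminus\{0\}$ let
$$
S_e=\{x\in A\colon\,\varphi(x+te)>\varphi(x)\ \hbox{ for all } t\ne0\}.
$$
By convexity of the sub-level sets it suffices to test $t=\pm1/k$,
$k\in\mathbb{N}$, so $S_e$ is Borel. It meets every line parallel to $e$ at
most once, so it is null by Fubini's theorem. Set $S=\bigcup_e S_e$. If $N_x$
contains vectors $u\ne v$, then a rational vector $e$ close to $u-v$ satisfies
$\langle e,u\rangle>0>\langle e,v\rangle$. Hence $x+te\notin A_{\varphi(x)}$
for all $t\ne0$, that is, $x\in S_e$.
\end{proof}

\begin{lemma}\label{inj}
The set $Y$ of all $y$ such that $(x,y),(x',y)\in\Gamma$ for some $x\ne x'$ is
a Borel null set.
\end{lemma}

\begin{proof}
Requiring $|x-x'|\ge1/k$, we write $Y$ as a countable union of compact sets.
Fix $s\in(0,r]$ and let $h_s(v)=\max_{z\in A_s}\langle z,v\rangle$. If
$(x,y)\in\Gamma$ and $|y|=s$, then $x\in A_s$, and $x$ is a subgradient of
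$h_s$ at $y$ by Lemma~\ref{pot}(iii). So $h_s$ is not differentiable at any
point of $Y\cap\partial B_s$. Being convex and positively homogeneous, $h_s$ is
differentiable on $\partial B_s$ outside a set of zero surface measure. It
remains to integrate in polar coordinates.
\end{proof}

{\bf Proof of Theorem \ref{main}:}
The convexity of the sub-level sets and assertion (ii) are already proved. The
Borel set $G=A\setminus(Z\cup S\cup A_0)$ has full measure. Let $x\in G$ and
$(x,y)\in\Gamma$. By Lemma~\ref{pot} we have $|y|=\varphi(x)>0$ and
$y/|y|\in N_x$. By Lemma~\ref{normal} this determines $y$, and we set
$$
T(x):=y=\varphi(x)\,{\rm n}(x).
$$
Since $\Gamma$ is compact, $T$ is continuous on $G$. Putting $T=0$ on
$A\setminus G$ we obtain a Borel mapping. The measure $\pi$ is concentrated on
its graph, so $\nu=\mu\circ T^{-1}$. By Lemma~\ref{inj} the set
$G_0=G\setminus T^{-1}(Y)$ has full measure, and $T$ is injective on it. This
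proves (i).

Let $\varphi$ be smooth on $U$ and put
$U'=\{x\in U\colon\,\nabla\varphi(x)\ne0\}$. The critical values of $\varphi$
form a null set by Sard's theorem, and $\mu\circ\varphi^{-1}$ is absolutely
continuous, being the image of $\nu$ under $y\mapsto|y|$. Hence $U\setminus U'$
is null. On $U'$ we have ${\rm n}=\nabla\varphi/|\nabla\varphi|$, and the
smooth mapping $\Phi=\varphi\cdot{\rm n}$ agrees with $T$ on $G\cap U'$. On the
tangent space of a level set $D\Phi$ equals $\varphi\,D{\rm n}$ and maps this
space to itself, while
$\langle\partial_{\rm n}\Phi,{\rm n}\rangle=|\nabla\varphi|$. Thus
$\det D\Phi=\varphi^{d-1}|\nabla\varphi|K\ge0$. For every Borel set
$E\subset G_0\cap U'$, injectivity and the change of variables formula give
$$
\int_E\varrho_0\,dx=\nu(\Phi(E))=\int_E\varrho_1(\Phi)\det D\Phi\,dx .
$$
Consequently,
\begin{equation}\label{MA}
\varrho_0=\varrho_1(\varphi\,{\rm n})\,\varphi^{d-1}\,|\nabla\varphi|\,K
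\end{equation}
almost everywhere in $U'$, and everywhere in $U'$ if the densities are
continuous. A point moving in the normal direction with $\varphi(x(s))=r-s$ has
velocity $-{\rm n}/|\nabla\varphi|$, so (\ref{MA}) is exactly (\ref{flow}).
\qed

\section{Uniqueness}

The potential is determined by $\mu$ and $\nu$ at every point of $A$. As in
\cite[Section~3]{BK}, we compare supporting hyperplanes. Integrating $|y|$
instead of comparing masses shortens the argument, and no continuity has to be
assumed.

\begin{theorem}\label{unique}
Let $\varphi_0\colon A\to[0,r]$ have closed convex sub-level sets. Let $T_0$ be
a measurable mapping with $\nu=\mu\circ T_0^{-1}$ such that, for almost all
$x$, one has $T_0(x)=\varphi_0(x)\,{\rm n}_0(x)$, where ${\rm n}_0(x)$ is an
outer unit normal to $\{\varphi_0\le\varphi_0(x)\}$ at~$x$. Then
$\varphi_0=\varphi$ everywhere on $A$ and $T_0=T$ almost everywhere.
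\end{theorem}

\begin{proof}
For $y\in B_r$ put
$$
\psi(y)=\sup_{\varphi(z)\le|y|}\langle z,y\rangle,\qquad
\psi_0(y)=\sup_{\varphi_0(z)\le|y|}\langle z,y\rangle,
$$
where $\sup\emptyset=-\infty$. These functions are upper semicontinuous, hence
Borel. For almost all $x$ we have $\psi(T(x))=\langle x,T(x)\rangle$ and
$\psi_0(T_0(x))=\langle x,T_0(x)\rangle$. Let
$$
E=\{\varphi<\varphi_0\}\subset A,\qquad F=\{\psi_0<\psi\}\subset B_r .
$$
We claim that $T^{-1}(F)\subset E\subset T_0^{-1}(F)$ up to null sets. If
$y=T(x)\in F$, then $\langle x,y\rangle=\psi(y)>\psi_0(y)$, which forces
$\varphi_0(x)>|y|=\varphi(x)$. If $x\in E\setminus Z$ and $y=T_0(x)$, then
$|y|>\varphi(x)$, so $y\ne0$ and $x\in{\rm Int}\,A_{|y|}$. Hence
$\psi(y)>\langle x,y\rangle=\psi_0(y)$. This proves the claim, and therefore
$$
\int_E\varphi_0\,d\mu\le\int_{T_0^{-1}(F)}|T_0|\,d\mu=\int_F|y|\,d\nu
=\int_{T^{-1}(F)}|T|\,d\mu\le\int_E\varphi\,d\mu .
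$$
Since $\varphi<\varphi_0$ on $E$, we get $\mu(E)=0$. Both potentials have
$\mu$-integral $\int|y|\,d\nu$, so $\varphi_0=\varphi$ almost everywhere.

For $s>0$ the closed convex set $\{\varphi_0\le s\}$ thus differs from the
convex body $A_s$ by a null set, so the two sets coincide. Hence
$\varphi_0=\varphi$ everywhere, and $T_0=T$ almost everywhere by
Lemma~\ref{normal}.
\end{proof}

\section{Continuity}

By Theorem~\ref{unique}, a continuous potential exists if and only if the
function $\varphi$ of Section~2 is continuous. To disprove (c) it is therefore
enough to exhibit one discontinuous potential with closed convex sub-level
sets.

\begin{example}\label{ex1}
Let $d\ge2$ and $r=2$. Fix a unit vector $e$, let $A=\{x\colon\,|x-e|\le2\}$,
and let $\mu$ be the uniform distribution on $A$, with constant density
$\varrho_0$. The balls
$$
D_s=\{x\colon\,|x-\min(s,1)\,e|\le s\},\qquad 0\le s\le2,
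$$
increase with $s$. They are the sub-level sets of the function $\varphi_0$
given by $\varphi_0(0)=0$ and
$$
\varphi_0(x)=\frac{|x|^2}{2\langle x,e\rangle}\ \hbox{ on } D_1\setminus\{0\},
\qquad \varphi_0(x)=|x-e|\ \hbox{ on } A\setminus D_1 .
$$
The associated mapping is
$T_0(x)=\varphi_0(x)\,{\rm n}_0(x)=x-\min(\varphi_0(x),1)\,e$. On
$A\setminus D_1$ it is a translation onto $B_2\setminus B_1$. It maps
${\rm Int}\,D_1$ diffeomorphically onto the open unit ball with the segment
$[-e,0]$ removed. The inverse there is $y\mapsto y+|y|e$, with Jacobian
$1+\langle y,e\rangle/|y|$. Hence $\nu:=\mu\circ T_0^{-1}$ has density
$$
\varrho_1(y)=\varrho_0\Bigl(1+\frac{\langle y,e\rangle}{|y|}\Bigr)
\ \hbox{ for } 0<|y|<1,\qquad
\varrho_1(y)=\varrho_0\ \hbox{ for } 1<|y|\le2 .
$$
This density is positive almost everywhere on $B_2$, so $\mu$ and $\nu$ satisfy
the hypotheses of \cite[Theorem~2.1]{BK}. But for $0<t<1$ we have
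$$
\varphi_0(te)=t/2,\qquad \varphi_0(-te)=1+t,
$$
so $\varphi_0$ is discontinuous at the interior point $0$ of $A$. By
Theorem~\ref{unique}, this pair of measures has no continuous potential.
\end{example}

\begin{remark}
In \cite[Lemma~2.6]{BK} continuity is obtained from uniform convergence of the
approximating potentials, which is deduced from Hausdorff convergence of their
sub-level sets. That step requires the boundaries of different sets $A_s$ to
stay apart. In Example~\ref{ex1} the spheres $\partial D_s$, $0<s\le1$, all
pass through the origin, which stays at rest while the rest of the surface
moves. Such waiting times are well known for Gauss curvature flows; see
\cite{CEI} and \cite{DS}.
\end{remark}

For $d\ge3$ the same effect occurs on $\partial A$ with nondegenerate
densities. Bodies of the kind used in the next example are familiar from the
$L_p$-Minkowski problem, see~\cite{CW}.

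\begin{example}\label{ex2}
Let $d\ge3$, $r=1$ and $q=2(d-1)/(d-2)$. Take a convex body $A$ whose boundary
is of class $C^2$, coincides near $0$ with the graph $x_d=|x'|^q$,
$x'\in\mathbb{R}^{d-1}$, and has positive Gauss curvature away from~$0$. Let
$\mu$ be uniform on $A$ and let $\varphi_0$ be the function with sub-level sets
$sA$, $0\le s\le1$. Then $T_0(su)=s\,{\rm n}(u)$ for
$u\in\partial A\setminus\{0\}$ and $0<s\le1$. If $du$ denotes surface measure,
the volume elements at $su$ and at $s\,{\rm n}(u)$ are
$s^{d-1}\langle u,{\rm n}(u)\rangle\,ds\,du$ and $s^{d-1}K(u)\,ds\,du$. Hence
$\nu:=\mu\circ T_0^{-1}$ has density
$$
\varrho_1(s\,{\rm n}(u))=\varrho_0\,\langle u,{\rm n}(u)\rangle/K(u).
$$
As $u\to0$,
$$
\langle u,{\rm n}(u)\rangle\sim(q-1)|u'|^q,\qquad
K(u)\sim(q-1)\,q^{d-1}|u'|^{(d-1)(q-2)},
$$
and $(d-1)(q-2)=q$. So $\varrho_1$ lies between two positive constants.
Nevertheless $\varphi_0(0)=0$, while $\varphi_0=1$ on
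$\partial A\setminus\{0\}$.
\end{example}

In the plane, bounds on the densities do restore assertion (c).

\begin{proposition}
Let $d=2$, $\varrho_0\le C$ and $\varrho_1\ge c>0$. Then $\varphi$ is
continuous on~$A$.
\end{proposition}

\begin{proof}
Otherwise there are points $p_k\to p$ with $\varphi(p_k)\to b>\varphi(p)$. By
compactness, $(p,w)\in\Gamma$ for some $w$ with $|w|=b$. After translating $A$
and rotating the plane we may assume that $p=0$ and $w=(0,b)$. Then
$A_b\subset\{x_2\le0\}$ by Lemma~\ref{pot}(iii). Fix $a\in(\varphi(p),b)$ and
consider the nondecreasing function
$$
\ell(s)=\max\{x_1\colon\,(x_1,0)\in A_s\},\qquad a\le s\le b .
$$
For $a\le s<t\le b$ and $\varepsilon>0$ let
$Q=\{y\colon\,s<|y|<t,\ 0<y_1<\varepsilon y_2\}$. If $(x,y)\in\Gamma$ and
$y\in Q$, then $x\in A_t$, and Lemma~\ref{pot}(iii) with $z=(\ell(s),0)$ gives
$0\le-x_2\le(y_1/y_2)(x_1-\ell(s))$. Hence
$$
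0\le-x_2\le\varepsilon\,(x_1-\ell(s)).
$$
Since $A_t$ is compact, it follows that $x_1\le\ell(t)+o(1)$ as
$\varepsilon\to0$, uniformly in such~$x$. So all these points lie in a triangle
of area $\frac{\varepsilon}{2}(\ell(t)-\ell(s)+o(1))^2$, whose $\mu$-measure is
at least $\nu(Q)\ge\frac{c}{2}(t^2-s^2)\arctan\varepsilon$. Letting
$\varepsilon\to0$ we obtain
$$
C\,(\ell(t)-\ell(s))^2\ge c\,(t^2-s^2)\ge2ac\,(t-s).
$$
Dividing $[a,b]$ into $k$ equal parts and summing the increments of $\ell$, we
find $\ell(b)-\ell(a)\ge\sqrt{2ac(b-a)k/C}$ for every $k$, which is impossible.
\end{proof}

\end{document}
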